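\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\normal}{\mathcal N}
\newcommand{\Prob}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{A Doubly Profiled Likelihood for High-dimensional Factor Analysis and the Sample Size that Rules Out Heywood Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The profile likelihood of Dai, Dutta and Maitra reduces a $q$-factor analysis of $n$ observations on $p$ variables to a search over $p$ positive uniquenesses. This paper eliminates the uniquenesses too. The resulting criterion has $(n-1)q$ arguments and is evaluated exactly in one pass over the data. We then determine when these criteria attain their optimum, that is, when there is no Heywood case. For an arbitrary signal observed in Gaussian noise at bounded signal-to-noise ratio, the probability of a Heywood case tends to zero as $p\to\infty$, uniformly over $q+6\le n\le cp$. No factor model need hold. The constant 6 is optimal: for pure noise and $n=q+5$ the probability tends to one. For each fixed $n\ge q+5$, the worst-case probability is $p^{(q+5-n)/4+o(1)}$.
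\end{abstract}

\section{Introduction}\label{sec:intro}
Exploratory factor analysis describes $n$ observations on $p$ variables by a covariance matrix $\Sigma=\Lambda\Lambda^\top+\Psi$, where the $p\times q$ matrix $\Lambda$ holds the loadings and the diagonal matrix $\Psi$ holds the uniquenesses. Maximum likelihood (ML) estimates are classically found by eliminating $\Lambda$ and searching over $\Psi$ \cite{joreskog}. This reduction extends to $p>n$ \cite{robertson,khamaru}, and Dai, Dutta and Maitra \cite[Lemma 1]{dai} give it a matrix-free form that needs only a partial singular value decomposition. The search still has dimension $p$. It also requires a positive definite $\Psi$, whereas the likelihood may be largest where some uniqueness is zero. Such Heywood cases are common in classical applications \cite{joreskog,driel}.

Robertson and Symons \cite{robertson} characterize the existence of ML estimates for singular sample covariance matrices. Other work keeps the estimate off the boundary by construction. Khamaru and Mazumder \cite{khamaru} impose $\Psi\succeq\epsilon I$, Sterzinger, Kosmidis and Moustaki \cite{sterzinger} add a penalty, and the asymptotic theory of Bai and Li \cite{bai} restricts the uniquenesses to a compact interval, with a correctly specified model, pervasive factors and $n,p\to\infty$. Closest to our question are Sundberg and Feldmann \cite{sundberg}. They met no Heywood case with $n=22$ and $p=2000$, argued that none should be expected, and conjectured that large $p$ is itself the cause of the good behavior.

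We strengthen the reduction of \cite{dai} in two ways. First, we profile out both $\Lambda$ and $\Psi$, leaving a criterion whose dimension does not depend on $p$. Second, we prove the positivity that the reduction presupposes. Our main result is a finite-sample lower bound on all uniquenesses at every global maximum. It allows any signal of bounded relative size, so the fitted model may have too many factors, too few, or be wrong altogether. For data with a Gaussian noise component this confirms the expectation of \cite{sundberg} about Heywood cases when $n\ge q+6$. We show that the expectation fails at $n=q+5$.

Section \ref{sec:meth} reviews the profile likelihood and develops the new criterion. Section \ref{sec:perf} gives the upper and lower bounds on the probability of a Heywood case, and Section \ref{sec:dis} discusses what remains open. Proofs are in the supplement, whose sections carry the prefix ``S''.

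\section{Methodology}\label{sec:meth}
\subsection{Background and Preliminaries}
Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Let $Y$ be the $n\times p$ data matrix and put
\[
m=n-1,\qquad d=n-q-1,\qquad \gamma=p/m .
\]
We assume throughout that $q\ge1$, $d\ge1$ and $p>q$. Let $H$ be an $n\times m$ matrix with orthonormal columns orthogonal to $\mathbf 1$, and let $X=n^{-1/2}H^\top Y$ have columns $x_1,\dots,x_p$. The sample covariance matrix is $S=X^\top X$. After profiling out the mean, the log-likelihood is $-\frac n2\{p\log(2\pi)+f(\Sigma;S)\}$, where
\[
f(\Sigma;S)=\log\det\Sigma+\Tr\Sigma^{-1}S .
\]
Let $\mathcal F_p$ be the set of positive definite matrices $\Lambda\Lambda^\top+\Psi$ with $\Lambda\in\mathbb R^{p\times q}$ and $\Psi=\diag(\psi_1,\dots,\psi_p)\succeq0$. A pair $(\Lambda,\Psi)$ minimizing $f$ over $\mathcal F_p$ is an \emph{ML solution}. It is \emph{proper} if $\Psi\succ0$ and a \emph{Heywood case} otherwise. ML solutions are equivariant under rescaling of the variables.

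For $\Psi\succ0$, let $\theta_1\ge\theta_2\ge\cdots$ be the squared singular values of $X\Psi^{-1/2}$ and let $\theta_i^+=\max(\theta_i,1)$. Maximizing over $\Lambda$ gives the profile log-likelihood \cite{khamaru,dai}
\[
\ell_p(\Psi)=\text{const}-\frac n2\Big\{\log\det\Psi+\Tr\Psi^{-1}S+\sum_{i=1}^q(\log\theta_i^+-\theta_i^++1)\Big\}.
\]
It has a maximizer if and only if some ML solution is proper. The following facts hold for Heywood cases as well. They are essentially classical, and we include a proof for completeness.

\begin{lemma}\label{lem:kkt}
If every $q+1$ columns of $X$ are linearly independent, an ML solution exists. At any ML solution, put $\Omega=\Sigma^{-1}$, $Z=X\Omega\Lambda$ and $N=I_m-ZZ^\top$. Then $\Lambda=X^\top Z$, $\|Z\|\le1$, $\Tr\Omega S=p$ and, for every $j$,
\[
\Sigma_{jj}=|x_j|^2,\qquad(\Omega S\Omega)_{jj}\le\Omega_{jj},\qquad
\psi_j=x_j^\top Nx_j\ge|Nx_j|^2\ge\dist(x_j,\col Z)^2 .
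\]
\end{lemma}
\begin{proof}See Section \ref{sec:s-kkt}.\end{proof}

\subsection{A doubly profiled likelihood}
For $Z\in\mathbb R^{m\times q}$ with $\|Z\|<1$, define $\Lambda_Z=X^\top Z$, $\Psi_Z=\diag(S-\Lambda_Z\Lambda_Z^\top)$ and
\begin{equation}\label{eq:F}
F(Z)=\sum_{j=1}^p\log\big(|x_j|^2-|Z^\top x_j|^2\big)-\log\det(I_q-Z^\top Z).
\end{equation}

\begin{theorem}\label{thm:dual}
Suppose that no column of $X$ is zero. Then $f(\Lambda_Z\Lambda_Z^\top+\Psi_Z;S)\le p+F(Z)$ for every $Z$, and
\[
\inf_{\Sigma\in\mathcal F_p}f(\Sigma;S)=p+\inf_{\|Z\|<1}F(Z).
\]
The proper ML solutions are exactly the pairs $(\Lambda_Z,\Psi_Z)$ for which $Z$ minimizes $F$. The gradient is
\begin{equation}\label{eq:grad}
\nabla F(Z)=2Z(I_q-Z^\top Z)^{-1}-2X\Psi_Z^{-1}X^\top Z .
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{sec:s-dual}.\end{proof}

The proof combines the free energy of Neal and Hinton \cite{neal} with the rescaling used in parameter expansion \cite{liu}. For one factor, a criterion of the same form, parametrized by $p$ weights, arises in the extraction of Gaussian common information \cite{versteeg}. The $m$-dimensional form \eqref{eq:F} is what allows us to prove Theorem \ref{thm:lower} below.

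\subsection{Matrix--free computations}
Column $x_j$ enters \eqref{eq:F} and \eqref{eq:grad} only through $|x_j|^2$, $Z^\top x_j$ and $x_j(Z^\top x_j)^\top$, and a Helmert matrix $H$ can be applied in $O(n)$ operations per column. One pass over the variables therefore gives $F$ and $\nabla F$ in $O(npq)$ operations and $O(nq)$ working memory. By comparison, each evaluation of $\ell_p$ in \cite{dai} runs a restarted Lanczos iteration to convergence and uses $O(pq)$ working memory.

\section{Performance evaluations}\label{sec:perf}
\subsection{Setup}
Our evaluation is theoretical. Suppose that
\begin{equation}\label{eq:model}
Y_{ij}=M_{ij}+\sigma_je_{ij},\qquad \frac1m\sum_{i=1}^n(M_{ij}-\bar M_j)^2\le K\sigma_j^2\quad(1\le j\le p),
\end{equation}
where the $e_{ij}$ are i.i.d.\ $\normal(0,1)$, $\sigma_j>0$, and $\bar M_j$ is the $j$th column mean of $M$. Apart from the bound $K$ on the signal-to-noise ratios, the fixed matrix $M$ is arbitrary. We assume nothing about its rank or singular values. A random signal independent of the noise is handled by conditioning, and need not be Gaussian or have independent rows. By Lemma \ref{lem:kkt}, an ML solution exists almost surely.

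\subsection{Results}
\begin{theorem}\label{thm:upper}
Assume \eqref{eq:model}, let $\gamma^{-1/2}\le t\le1$, and put $\kappa=1+K+\log(1/t)$. There is a constant $C$, depending only on $q$, such that
\begin{equation}\label{eq:main}
\Prob\Big\{\text{some ML solution has }\min_j\psi_j/\sigma_j^2\le t\Big\}\le\gamma\,(C\kappa^5t)^{d/2}.
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{sec:s-upper}.\end{proof}

For comparison, suppose that a $q$-factor model held and its scores were known. The residual sum of squares of variable $j$ would be $\sigma_j^2\chi^2_d$, which falls below $nt\sigma_j^2$ with probability of order $t^{d/2}$. Theorem \ref{thm:upper} gives the same power of $t$ without the model or the scores, down to $t=\gamma^{-1/2}$.

\begin{corollary}\label{cor}
There are $\gamma_0,t_0>0$, depending only on $q$ and $K$, such that the following hold under \eqref{eq:model} when $\gamma\ge\gamma_0$. Let $\pi_{n,p}$ be the probability that some ML solution is a Heywood case.
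\begin{enumerate}
\item[(a)] If $n\ge q+6$, then $\pi_{n,p}\le\gamma^{-d/40}\le\{(q+1)/p\}^{1/40}$.
\item[(b)] For fixed $n$, $\pi_{n,p}=O\{p^{1-d/4}(\log p)^{5d/2}\}$.
\item[(c)] With probability at least $1-\gamma e^{-d}$, every ML solution has $\psi_j>t_0\sigma_j^2$ for all $j$.
\end{enumerate}
The same holds for a random sample from any $p$-variate Gaussian distribution whose correlation matrix has all eigenvalues at least $c_0>0$. In that case $\sigma_j^2=c_0\mathrm{Var}(Y_{1j})$, and the constants depend on $c_0$ in place of $K$.
\end{corollary}
\begin{proof}See Section \ref{sec:s-cor}.\end{proof}

By (a), with probability tending to one both $\ell_p$ and $F$ attain their optima, and every ML solution arises from them. By (c), once $n$ also exceeds a large multiple of $\log\gamma$, a small lower bound on the uniquenesses is inactive with high probability.

\subsection{Sharpness in the pure-noise scenario}
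\begin{theorem}\label{thm:lower}
Assume \eqref{eq:model} with $M=0$. Fix $n$ and $q$ and let $p\to\infty$. If $n=q+5$, then with probability tending to one every ML solution is a Heywood case. If $n\ge q+6$, this event has probability at least $p^{1-d/4}$ for all large $p$.
\end{theorem}
\begin{proof}See Section \ref{sec:s-lower}.\end{proof}

So $q+6$ cannot be replaced by $q+5$ for any $q$. Together with Corollary \ref{cor}(b), this shows that for all fixed $K\ge0$ and $n\ge q+5$,
\[
\sup_M\pi_{n,p}=p^{(q+5-n)/4+o(1)} .
\]
The exponent has a simple explanation. For pure noise, the criterion has curvature of about $\sqrt p$ as a function of the subspace $\col Z$. This subspace can therefore turn through an angle of about $p^{-1/4}$ at little cost, and doing so brings about $p^{1-d/4}$ variables within reach. Fitting one of them exactly lowers $F$ by about $\frac12\log p$.

\section{Discussion}\label{sec:dis}
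We have reduced ML factor analysis to an explicit criterion in $(n-1)q$ variables, and shown that $q+6$ is the least sample size from which onward a large number of variables rules out Heywood cases. The proof uses the noise rather than any structure in the signal, which is why overfitted and misspecified models are covered.

Some questions remain. We have not determined the limiting probability for $q+2\le n\le q+4$, where \eqref{eq:main} is uninformative. We have not optimized $C$ or the power of $\kappa$, so the bounds describe rates and are not numerical guarantees for a particular dataset. Finally, our results concern global maxima. They do not show that a local search finds one, and we have not compared running times with the software of \cite{dai}.

\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}
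\renewcommand{\thesubsectiondis}{\thesection.\arabic{subsection}}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplementary materials for Methodology}
\subsection{Proof of Lemma \ref{lem:kkt}}\label{sec:s-kkt}
Let $\tau>0$ be the least singular value of any $q+1$ columns of $X$. For $\Psi\succ0$, the quantity $b^\top\Sigma^{-1}b$ is the squared distance from $a=\binom{\Psi^{-1/2}b}{0}$ to the column space of $A=\binom{\Psi^{-1/2}\Lambda}{I_q}$. It thus equals $\det([A,a]^\top[A,a])/\det(A^\top A)$. By the Cauchy--Binet formula, this is a sum of squares of linear forms, each involving at most $q+1$ coordinates of $b$. So $\Sigma^{-1}=\sum_lc_lc_l^\top$, where each $c_l$ has at most $q+1$ nonzero entries, and
\[
\Tr\Sigma^{-1}S=\sum_l|Xc_l|^2\ge\tau^2\Tr\Sigma^{-1}.
\]
By continuity $f\ge\log\det\Sigma+\tau^2\Tr\Sigma^{-1}$ on all of $\mathcal F_p$. On a sublevel set of $f$, the eigenvalues of $\Sigma$ are therefore bounded away from $0$ and $\infty$, and $(\Lambda,\Psi)$ is bounded. Hence the minimum is attained.

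Put $\Gamma=\Omega-\Omega S\Omega$. The first-order conditions are $\Gamma\Lambda=0$, $\Gamma_{jj}\ge0$ and $\psi_j\Gamma_{jj}=0$. The first gives $\Lambda=S\Omega\Lambda=X^\top Z$ and $Z^\top Z=\Lambda^\top\Omega\Lambda\preceq I_q$. Also $\Sigma-S=\Sigma\Gamma\Sigma=\Psi\Gamma\Psi$ has zero diagonal, and $p-\Tr\Omega S=\Tr\Gamma\Psi=0$. The remaining claims follow from $0\preceq N\preceq I$ and $x_j-Nx_j\in\col Z$. \qed

\subsection{Proof of Theorem \ref{thm:dual}}\label{sec:s-dual}
Let $\lambda_j^\top$ be the $j$th row of $\Lambda$. For $\Psi\succ0$, any $Z\in\mathbb R^{m\times q}$ and any $q\times q$ matrix $Q\succ0$, put
\[
\mathcal J=\sum_{j=1}^p\Big\{\log\psi_j+\frac{|x_j-Z\lambda_j|^2+\lambda_j^\top Q\lambda_j}{\psi_j}\Big\}+\Tr(Z^\top Z+Q)-\log\det Q-q .
\]
The terms involving $Q$ have minimum $q+\log\det(I+\Lambda^\top\Psi^{-1}\Lambda)$. Those involving $Z$ form a ridge regression with minimum $\Tr X\Sigma^{-1}X^\top$. Hence $\min_{Z,Q}\mathcal J=f(\Sigma;S)$.

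Let $B=Z^\top Z+Q$. Replacing $(Z,Q,\lambda_j)$ by $(ZB^{-1/2},B^{-1/2}QB^{-1/2},B^{1/2}\lambda_j)$ preserves the sum over $j$. It lowers $\mathcal J$ by $\Tr B-\log\det B-q$, which is positive unless $B=I$. So the infimum of $\mathcal J$ may be taken over $Q=I-Z^\top Z$ with $\|Z\|<1$, and every minimizer has this form. For such $Q$, the $j$th numerator is
\[
|x_j|^2-|Z^\top x_j|^2+|\lambda_j-Z^\top x_j|^2 .
\]
The minimum over $(\Lambda,\Psi)$ is then $p+F(Z)$, attained only at $(\Lambda_Z,\Psi_Z)$. Comparing the two orders of minimization proves the inequality and the description of proper solutions. It also proves the equality of infima, because matrices with $\Psi\succ0$ are dense in $\mathcal F_p$. Differentiating \eqref{eq:F} gives \eqref{eq:grad}. \qed

\section{Supplementary materials for Performance evaluations}
\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:s-upper}
We show that a variable with a small uniqueness is almost reproduced by a nearly optimal fit to the other variables. We then show that few vectors are reproduced by any nearly optimal fit.

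Here $C$ denotes constants depending only on $q$. Since $m\le(q+1)d$, factors such as $m^{q+1}$ and $e^{Cm}$ are at most $C^d$. We may assume that $\kappa^5t$ is below a small constant, as \eqref{eq:main} is otherwise trivial. Then $t$ is small, $\gamma\ge t^{-2}$ is large, and $2\le\kappa\le\gamma^{1/10}$. Rescale the columns so that $x_k=\mu_k+g_k$, with independent $g_k\sim\normal_m(0,I)$ and $|\mu_k|^2\le Km$. On this scale the event in \eqref{eq:main} implies $\psi_j\le nt\le2mt$ for some $j$.

The matrix $\sum_k\mu_k\mu_k^\top$ has trace at most $Kmp$, so at most $d/\kappa$ of its eigenvalues exceed $(q+1)\kappa^2p$. Let $\Pi$ be the orthogonal projection onto the span of the other eigenvectors. Its rank is $q+d'$, where $d'\ge d(1-1/\kappa)\ge d/2$. Let $V$ be a fixed subspace of $\col\Pi$ of dimension at most $q$, and let $x$ be Gaussian with any mean and covariance $\nu I$, $\nu\ge1$. A noncentral $\chi^2$ variable stochastically dominates the central one, so Chernoff's bound gives
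\begin{equation}\label{eq:small}
\Prob\{\dist(\Pi x,V)^2\le mu\}\le\Prob(\chi^2_{d'}\le mu)\le(emu/d')^{d'/2}\le(Cu)^{d'/2}.
\end{equation}

\subsubsection{A regular event}
Put $\tau=\sqrt m\,\gamma^{-2q-4}$, and let $\mathcal R$ be the event that
\[
\max_k|x_k|^2\le12\kappa m,\quad\|\Pi X\|\le C\kappa\sqrt p,\quad XX^\top\succeq\tfrac p2I,\quad\min_{|J|=q+1}\sigma_{\min}(\Pi X_J)\ge\tau,
\]
where $X_J$ consists of the columns indexed by $J$. We claim that $\Prob(\mathcal R^c)\le\gamma(Ct)^d$.

The first condition fails with probability at most $pt^m$, because
\begin{equation}\label{eq:chi}
\Prob\{\chi^2_m>6m\log(1/t)\}\le2^{m/2}t^{3m/2}\le t^m .
\end{equation}
For the next two, recall that the singular values of an $a\times b$ standard Gaussian matrix, $a\le b$, lie within $\sqrt a+u$ of $\sqrt b$ with probability at least $1-2e^{-u^2/2}$ \cite{davidson}. Apply this with $u=\sqrt p/10$ to $[g_1,\dots,g_p]$ and to $XO$, where $O$ has $p-m$ orthonormal columns in the kernel of $[\mu_1,\dots,\mu_p]$. Since $XX^\top\succeq XOO^\top X^\top$, both conditions hold outside an event of probability $4e^{-p/200}\le t^m$. If the last condition fails, some $\Pi x_k$ is within $\sqrt{q+1}\,\tau$ of the span of $q$ others. By \eqref{eq:small}, this has probability at most $p^{q+1}(C\gamma^{-4q-8})^{d/4}\le(C/\gamma)^d$. The claim follows.

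\subsubsection{Deleting one variable}
Fix $j$, and suppose that $\mathcal R$ holds and that some ML solution has $\psi_j\le2mt$. Call this event $\mathcal H_j$. We use the notation of Lemma \ref{lem:kkt}. Put $v=1/\Omega_{jj}$, and let $\beta$ be $v$ times the $j$th column of $\Omega$. Then
\[
\beta_j=1,\qquad\sum_k\psi_k\beta_k^2\le\beta^\top\Sigma\beta=v,\qquad|X\beta|^2\le v .
\]
At most $q$ indices have $\psi_k<\tau^2/(q+1)$. Otherwise $q+1$ columns would have total squared distance less than $\tau^2$ from $\col Z$, and hence least singular value below $\tau$. Let $J$ consist of these indices and $j$. Then $|\beta_{J^c}|^2\le(q+1)v/\tau^2$, and
\[
\tau\le|\Pi X_J\beta_J|\le|X\beta|+\|\Pi X\|\,|\beta_{J^c}|\le\sqrt v\,(1+C\kappa\sqrt p/\tau).
\]
It follows that $1+\log(|x_j|^2/v)\le\Delta:=C\log\gamma$.

Let primes on matrices denote deletion of variable $j$. Block inversion gives
\[
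\det\Sigma=v\det\Sigma',\qquad\Tr\Omega S=\Tr\Sigma'^{-1}S'+|X\beta|^2/v .
\]
Any member of $\mathcal F_{p-1}$ extends to $\mathcal F_p$ by adding an independent variable with variance $|x_j|^2$, which adds $1+\log|x_j|^2$ to $f$. Optimality of $\Sigma$ therefore implies
\begin{equation}\label{eq:near}
f(\Sigma';S')\le\inf_{\mathcal F_{p-1}}f(\,\cdot\,;S')+\Delta .
\end{equation}
The matrix $T=X'\Sigma'^{-1}X'^\top$ has trace at most $\Tr\Omega S=p$. Put $\bar x=ZZ^\top x_j$. The off-diagonal part of the $j$th column of $\Sigma$ is $X'^\top\bar x$. Since $\Sigma\succ0$, we get $\bar x^\top T\bar x\le\Sigma_{jj}\le12\kappa m$. Also $|\bar x|^2\le12\kappa m$ and $|x_j-\bar x|^2\le\psi_j\le2mt$.

Let $\mathcal E$ be the set of pairs $(y,X')$ for which $|y|^2\le32\kappa m$, $X'X'^\top\succeq\frac p4I$, and some $\Sigma'=\Lambda'\Lambda'^\top+\Psi'\in\mathcal F_{p-1}$ satisfies \eqref{eq:near} and
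\[
\Psi'\preceq12\kappa mI,\qquad y^\top X'\Sigma'^{-1}X'^\top y\le R:=24\kappa m+8tp .
\]
Take $y=x_j+\sqrt t\,\xi$ with an independent $\xi\sim\normal_m(0,I)$. By Markov's inequality, the symmetric set $\mathcal K=\{\zeta:|\zeta|^2\le4m,\ \zeta^\top T\zeta\le4p\}$ has standard Gaussian measure at least $1/2$. By symmetry, for any $z$,
\[
\Prob(\xi+z\in\mathcal K)=e^{-|z|^2/2}\,\E\{\cosh(z^\top\xi)1_{\mathcal K}(\xi)\}\ge\tfrac12e^{-|z|^2/2}.
\]
Choose $z=(x_j-\bar x)/\sqrt t$. Given any $X$ in $\mathcal H_j$, we then have $y\in\bar x+\sqrt t\,\mathcal K$ with probability at least $e^{-m}/2$, and in that case $(y,X')\in\mathcal E$. Thus
\begin{equation}\label{eq:red}
\Prob(\mathcal H_j)\le2e^m\,\Prob\{(y,X')\in\mathcal E\},
\end{equation}
where $y\sim\normal_m(\mu_j,(1+t)I)$ is independent of $X'$.

\subsubsection{Isolating the nearly optimal fits}
The next argument is in the spirit of the isolation lemma \cite{mvv}. It uses the linearity of $f$ in $S$, through a change of variables modeled on Minty's parametrization of monotone operators \cite{minty}.

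Put $\varepsilon=\kappa^{-3/2}\gamma^{-1/2}$ and $\eta=\varepsilon/(32\kappa m)$. For $|y|^2\le32\kappa m$, write $w=\Pi y$ and $h=y-w$, and define
\[
\eta'=\frac{\eta}{1+\eta|h|^2},\qquad\alpha=\frac{\eta'}{1+\sqrt{1+\eta'|w|^2}},\qquad A_y=I+(\eta'h+\alpha w)w^\top .
\]
Then $\|A_y-I\|\le\eta|y|^2\le\varepsilon$. Using $h^\top w=0$ and $2\alpha+\alpha^2|w|^2=\eta'$, direct multiplication gives
\begin{equation}\label{eq:A}
A_y^\top(I+\eta hh^\top)A_y=I+\eta yy^\top,\qquad A_y^{-\top}y=h+c_yw,\qquad c_y=\frac{1-\eta'|h|^2}{1+\alpha|w|^2}\in[\tfrac12,1].
\end{equation}

Fix $h$ and an $m\times(p-1)$ matrix $W$. Call $w\in\col\Pi$ \emph{admissible} if $y=h+w$ has $|y|^2\le32\kappa m$ and $(y,A_y^{-1}W)\in\mathcal E$. We claim that there is a subspace $V\subset\col\Pi$, of dimension at most $q$, such that
\begin{equation}\label{eq:tube}
\dist(w,V)^2\le Cm\kappa^5t\quad\text{for every admissible }w .
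\end{equation}
Let $w_0$ and $w_1$ be admissible, with fits $\Sigma_i=\Lambda_i\Lambda_i^\top+\Psi_i$ as in the definition of $\mathcal E$. Put $y_i=h+w_i$, $X_i=A_{y_i}^{-1}W$ and $s_i=X_i^\top y_i$. By \eqref{eq:A},
\[
X_i^\top X_i=S_*-\eta s_is_i^\top,\qquad s_i=W^\top(h+c_{y_i}w_i),
\]
where $S_*=W^\top(I+\eta hh^\top)W$ does not depend on $i$. So \eqref{eq:near} gives
\[
f(\Sigma_i;S_*)-\eta s_i^\top\Sigma_i^{-1}s_i\le f(\Sigma_{1-i};S_*)-\eta s_i^\top\Sigma_{1-i}^{-1}s_i+\Delta,\qquad i=0,1 .
\]
Adding the two inequalities yields $s_1^\top\Sigma_0^{-1}s_1\le2R+2\Delta/\eta$. Because $\Sigma_0\preceq\Lambda_0\Lambda_0^\top+12\kappa mI$,
\[
\dist(s_1,\col\Lambda_0)^2\le24\kappa m(R+\Delta/\eta).
\]
Now $WW^\top\succeq\frac p8I$. The map $\Pi(WW^\top)^{-1}W$ thus has squared norm at most $8/p$, and it sends $s_1$ to $c_{y_1}w_1$. Let $V$ be the image of $\col\Lambda_0$ under this map. Then
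\[
\dist(w_1,V)^2\le Cm\big(\kappa^2/\gamma+\kappa t+\kappa^{7/2}\gamma^{-1/2}\log\gamma\big)\le Cm\kappa^5t,
\]
since $\gamma^{-1/2}\log\gamma\le2t\log(1/t)$. Keeping $w_0$ fixed and varying $w_1$ proves \eqref{eq:tube}.

Suppose for the moment that $W$ has the law of $X'$ and is independent of $y$. Then $w$ is independent of $(h,W)$. By \eqref{eq:small} and \eqref{eq:tube}, it is admissible with probability at most $(C\kappa^5t)^{d'/2}$.

\subsubsection{Change of measure}
We need this probability for $W=A_yX'$ instead. As in \cite{chatterjee}, a perturbation of this size changes the law of the data only moderately. Given $y$, let $\varphi_y$ be the density of the law of $A_yX'$ with respect to that of $X'$. Under $\normal(0,I)$, the likelihood ratio of $\normal(b,B)$ to $\normal(0,I)$ has $\kappa$th moment
\[
(\det B)^{(1-\kappa)/2}(\det B_\kappa)^{-1/2}\exp\{\tfrac12\kappa(\kappa-1)b^\top B_\kappa^{-1}b\},\qquad B_\kappa=I-(\kappa-1)(B-I),
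\]
provided that $B_\kappa\succ0$. For column $k$ we have $b=(A_y-I)\mu_k$ and $B=A_yA_y^\top$. The matrix $B-I$ has rank at most two and norm at most $3\varepsilon$, and $\kappa\varepsilon$ is small. The first-order terms of the two log-determinants cancel, so the logarithm of the moment is at most $C\kappa^2(\varepsilon^2+|b|^2)$. Since $A_y-I=(A_y-I)\Pi$, we have $\sum_k|(A_y-I)\mu_k|^2\le(q+1)\kappa^2p\varepsilon^2$. Hence $\log\E\varphi_y^\kappa\le C\kappa^4p\varepsilon^2=C\kappa m$, uniformly in $y$. H\"older's inequality gives
\[
\Prob\{(y,X')\in\mathcal E\}\le e^{Cm}(C\kappa^5t)^{(1-1/\kappa)d'/2}\le e^{Cm}(C\kappa^5t)^{d/2}\,t^{-d/\kappa}.
\]
Finally $t^{-d/\kappa}\le e^d$. Summing \eqref{eq:red} over the $p=\gamma m$ variables and adding $\Prob(\mathcal R^c)$ proves \eqref{eq:main}. \qed

\subsection{Proof of Corollary \ref{cor}}\label{sec:s-cor}
Taking $t=\gamma^{-1/2}$ in \eqref{eq:main} gives (b). For large $\gamma_0$ we have $C\kappa^5\le\gamma^{1/20}$, so $\pi_{n,p}\le\gamma^{1-9d/40}$. This is at most $\gamma^{-d/40}$ when $d\ge5$. Also $\gamma^d\ge\gamma d\ge p/(q+1)$, which gives (a). For (c), choose $t=t_0$ with $C\kappa^5t_0\le e^{-2}$, and take $\gamma_0\ge t_0^{-2}$.

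If the rows have covariance $\Sigma_*\succeq c_0\diag(\Sigma_*)$, write $Y$ as noise with variances $\sigma_j^2$ plus an independent Gaussian signal. By \eqref{eq:chi}, for $t\le1/2$ the signal satisfies \eqref{eq:model} with $K=6c_0^{-1}\log(1/t)$, except with probability $pt^m$. So \eqref{eq:main} holds with $\kappa=1+\log(1/t)$ and $C$ depending on $q$ and $c_0$, and the same deductions apply. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:s-lower}
Now $d\ge4$, the positive constants $c,C$ depend on $n$ and $q$, and $p$ is large. Rescale the columns of $X$ to independent uniform unit vectors $y_1,\dots,y_p\in\mathbb R^m$. By Theorem \ref{thm:dual}, we must show that $F$ has no minimizer with the stated probability. Put
\[
L=\log p,\qquad\rho=p^{-1/4}L^{1/40},\qquad\omega=e^{-\sqrt L}.
\]
Let $U$ range over the $qd$-dimensional Grassmannian of $q$-dimensional subspaces of $\mathbb R^m$, with its usual invariant metric. Let $P_U$ be the projection onto $U$, and put $u_k=P_Uy_k$, $r_k=y_k-u_k$ and $D_k=D_k(U)=|r_k|^2$. Then $\nabla D_k=-2r_ku_k^\top$, and $ca^d\le\Prob(D_k\le a^2)\le Ca^d$ for $0<a\le1$.

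Fix a smooth nondecreasing $\phi$ on $[0,\infty)$ with $\phi(a)=\log a$ for $a\ge1$ and $\phi(a)\ge\log\max(a,1/2)$ everywhere. Define
\[
g(D)=\log\rho^2+\phi(D/\rho^2),\qquad G(U)=\sum_{k=1}^pg(D_k(U)),\qquad\delta_k=\max(\sqrt{D_k},\rho).
\]
Thus $\log\max(D,\rho^2/2)\le g(D)\le\log\max(D,\rho^2)$.

\subsubsection{Uniform estimates}
For $1\le i\le4$, the $i$th covariant derivative of $g(D_k(U))$ is bounded by $C\delta_k^{-i}$. It has mean zero, because $\E g(D_k(U))$ does not depend on $U$. As $d\ge4$, we have $\E\delta_k^{-2}\le C$, $\E\delta_k^{-4}\le CL$ and $\E\delta_k^{-6}\le C\rho^{-2}$. Apply Bernstein's inequality on a $p^{-3}$-net, and extend to all $U$ using the derivative bounds and the fact that $\sqrt{D_k}$ is 1-Lipschitz. With probability at least $1-p^{-d}/2$, for all $U$,
\begin{equation}\label{eq:u1}
\|\nabla^2G\|\le Cp^{1/2}L,\quad\|\nabla^3G\|\le Cp^{3/4}L,\quad\sum_k\delta_k^{-2}\le Cp,\quad\#\{k:D_k\le\rho^2\}\le CL .
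\end{equation}
Write $Y_J=[y_k]_{k\in J}$. With the same probability,
\begin{equation}\label{eq:u2}
\sum_ky_ky_k^\top\succeq cpI,\qquad\min_{|J|=m}|\det Y_J|\ge p^{-C}.
\end{equation}
The first bound is again Bernstein's inequality. The second is a union bound, using $\Prob(|\det Y_J|\le a^m)\le Ca$.

\subsubsection{Estimates where the gradient is small}
Fix a $(p^{-1/4}/L)$-net with at most $C(p^{1/4}L)^{qd}$ points. Call a net point $U$ a \emph{candidate} if $|\nabla G(U)|\le p^{1/4}L^2$, and say that $k$ is \emph{near} $U$ if $D_k(U)\le4\rho^2$. We claim that, with probability tending to one, every candidate satisfies the following.
\begin{enumerate}
\item[(i)] At most $CL^{1/10}$ indices are near $U$.
\item[(ii)] A nonempty set $J$ of near indices has $\sigma_{\min}(P_UY_J)\ge2\omega$ if $|J|\le q$, and $\sigma_{\min}(Y_J)\ge\omega\rho$ if $|J|=q+1$.
\item[(iii)] $\|\nabla^2G(U)\|\le p^{1/2}L^{2/3}$.
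\item[(iv)] If $d=4$, some $D_k(U)\le\rho^2$. If $d\ge5$, no index is near $U$.
\end{enumerate}
We use Esseen's bound \cite{esseen}: a sum of $l$ i.i.d.\ vectors in $\mathbb R^a$, whose law is not carried by a hyperplane, lies in any given unit ball with probability at most $Cl^{-a/2}$, where $C$ depends only on the law.

Fix $U$ and condition on any fixed set of at most $2p/3$ of the vectors. Except with probability $e^{-cp}$, at least $cp$ of the others have $D_k\ge1/2$. Condition also on which these are, and on all the rest. Their contributions $-2r_ku_k^\top/D_k$ to $\nabla G(U)$ are then i.i.d. Their law is symmetric, spans the tangent space, and up to isometry depends on neither $p$ nor $U$. So $U$ is a candidate with conditional probability at most $C(p^{-1/4}L^2)^{qd}$.

Suppose that the failure of a property at each $U$ is covered by events that each involve a fixed set of at most $2p/3$ vectors, and whose probabilities sum to at most $\zeta$. The property then fails at some candidate with probability at most $CL^{3qd}\zeta$. It remains to check that $\zeta$ is smaller than every power of $1/L$.

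For (i) and (iii), split the sample into halves. Bernstein's inequality gives $\zeta\le C\exp(-cL^{1/10})$ and $\zeta\le C\exp(-cL^{1/3})$ respectively. For (iv) with $d=4$, we have $p\rho^4=L^{1/10}$, so the first half contains no suitable vector with probability at most $\exp(-cL^{1/10})$. For (iv) with $d\ge5$, take $\zeta=Cp\rho^d$. For (ii), a given $J$ is near $U$ and violates the condition with probability at most $C\rho^{d|J|}\omega$. Indeed, for $|J|\le q$ the directions of the $u_k$ are uniform in $U$ and independent of the $D_k$. For $|J|=q+1$, one vector must lie within $C\omega\rho$ of the span of the other $q$, which are near $U$. Summing over $J$ gives $\zeta\le L^C\omega$. This proves the claim.

\subsubsection{An upper bound on the infimum}
Assume \eqref{eq:u1}. Given $U$, let $Z$ be $\sqrt{1-1/p}$ times an orthonormal basis of $U$. Then $F(Z)\le\sum_k\log(D_k+1/p)+qL$. Each term satisfies $\log(D_k+1/p)\le g(D_k)+2/(p\delta_k^2)$, and a term with $D_k=0$ is at most $g(0)-L/2$. Therefore
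\begin{equation}\label{eq:up}
\inf F\le G(U)+qL+C-\tfrac12L\cdot1\{U\text{ contains some }y_k\}.
\end{equation}

\subsubsection{A lower bound at a minimizer}
Assume \eqref{eq:u1} and \eqref{eq:u2}, and that (i) and (ii) hold at all net points with $|\nabla G|\le p^{1/4}L^2/2$. We show that any minimizer $Z$ of $F$ satisfies
\begin{equation}\label{eq:low}
F(Z)\ge\min G+qL-CL^{3/5}.
\end{equation}
Put $N=I-ZZ^\top$, $\psi_k=y_k^\top Ny_k\le1$ and $T=\sum_ky_ky_k^\top/\psi_k\succeq cpI$. Then $F(Z)=\sum_k\log\psi_k-\log\det N$. The matrix $Z$ has rank $q$. Otherwise, take unit vectors $a\perp\col Z$ and $b\in\ker Z$. Adding $\epsilon ab^\top$ to $Z$ changes $F$ by $\epsilon^2(1-a^\top Ta)+O(\epsilon^4)$, which is negative for small $\epsilon$.

Let $U=\col Z$. By \eqref{eq:grad}, $U$ is invariant under $T$, and $N$ equals $T^{-1}$ on $U$ and $I$ on $U^\perp$. Hence
\begin{equation}\label{eq:stat}
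\psi_k-D_k=u_k^\top T^{-1}u_k\in[0,C/p],\qquad-\log\det N\ge qL-C,\qquad\sum_k\frac{r_ku_k^\top}{\psi_k}=0 .
\end{equation}

We first locate $U$. Let $J_0$ index the $m$ smallest $\psi_k$. Hadamard's inequality and \eqref{eq:u2} give $\prod_{k\in J_0}\psi_k\ge p^{-C}\det N$. Also $\sum_{k\in J_0}\psi_k\ge\sigma_{\min}(Y_{J_0})^2\Tr N\ge p^{-C}$, so $\psi_k\ge\max(D_k,p^{-C})$ for $k\notin J_0$. Since $g\le0$ on $[0,1]$ and at most $CL$ indices have $D_k\le\rho^2$, we get $F(Z)\ge G(U)-CL^2$. By \eqref{eq:up}, $G(U)\le\min G+CL^2$. A gradient step from $U$ now shows that
\[
|\nabla G(U)|^2\le2\sup\|\nabla^2G\|\,\{G(U)-\min G\}\le Cp^{1/2}L^3 .
\]
So (i) and (ii) hold at the net point closest to $U$, and every $k$ with $D_k(U)\le\rho^2$ is near that point.

Next we bound the $\psi_k$ from below. Let $J=\{k:D_k<\omega^2\rho^2/(q+1)\}$. By (ii), $|J|\le q$, and $\sigma_{\min}(P_UY_J)\ge\omega$ if $J$ is nonempty. Compare the last sum in \eqref{eq:stat} with $-\frac12\nabla G(U)=\sum_kg'(D_k)r_ku_k^\top$. The terms with $D_k\ge\rho^2$ differ in total by at most $\sum_kC/(p\delta_k^3)\le C/\rho$. There are at most $CL^{1/10}$ other indices. Each contributes at most $C/\rho$ to the gradient, and each one outside $J$ has $|r_k|/\psi_k\le C/(\omega\rho)$. Consequently
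\[
\Big\|\sum_{j\in J}\frac{r_ju_j^\top}{\psi_j}\Big\|\le\frac{L^2}{\omega\rho},\qquad\text{and so}\qquad\frac{|r_j|}{\psi_j}\le\frac{L^2}{\omega^2\rho}\quad(j\in J).
\]
For $j\in J$, let $T_j=\sum_{k\ne j}u_ku_k^\top/\psi_k$, acting on $U$, and put $b_j=u_j^\top T_j^{-1}u_j\le C/p$. The Sherman--Morrison formula turns the first identity in \eqref{eq:stat} into $\psi_j-D_j=b_j\psi_j/(b_j+\psi_j)$, that is,
\[
\frac{|r_j|^2}{\psi_j^2}=\frac1{\psi_j+b_j}.
\]
Thus $\psi_j\ge\omega^4\rho^2/L^4-C/p\ge\omega^5\rho^2$. The last bound also holds outside $J$, by the definition of $J$. So $\log\psi_k\ge g(D_k)-5\sqrt L$ for the at most $CL^{1/10}$ indices with $D_k<\rho^2$, while $\log\psi_k\ge g(D_k)$ for all others. With \eqref{eq:stat}, this proves \eqref{eq:low}.

\subsubsection{Conclusion}
Under the assumptions of the previous step, \eqref{eq:up} and \eqref{eq:low} show that $F$ has no minimizer whenever
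\begin{equation}\label{eq:goal}
G(U')\le\min G+L^{3/4}\quad\text{for some }U'\text{ containing one of the }y_k .
\end{equation}
Let $U_*$ minimize $G$. By \eqref{eq:u1}, every net point within $4\rho$ of $U_*$ is a candidate. If (iii) holds at all candidates, the bound on $\nabla^3G$ gives $\|\nabla^2G\|\le2p^{1/2}L^{2/3}$ within $3\rho$ of $U_*$. Suppose that some $y_k$ is within $2\rho$ of $U_*$. A rotation of $U_*$ through an angle of at most $3\rho$ then gives a subspace $U'\ni y_k$ with
\begin{equation}\label{eq:rot}
G(U')-\min G\le C\rho^2p^{1/2}L^{2/3}=CL^{43/60}\le L^{3/4}.
\end{equation}
For $d=4$, property (iv) supplies such a $y_k$. This proves the first assertion.

Let $d\ge5$. Write $G_j$ for $G$ without its $j$th term, and let $U_j$ be a measurable choice of its minimizer. Let $\mathcal A_j$ be the event that $D_j(U_j)\le\rho^2$ and that the sample without $y_j$ satisfies \eqref{eq:u1}, and (iii) and (iv) at all of its candidates. The estimates above apply equally to $p-1$ vectors, so independence gives $\Prob(\mathcal A_j)\ge c\rho^d$.

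On $\mathcal A_j$, \eqref{eq:rot} applies to $G_j$ with $U'\ni y_j$. Since $g$ is smallest at $0$, \eqref{eq:goal} follows. Moreover $|\nabla G-\nabla G_j|\le C/\rho$. Every net point with $|\nabla G|\le p^{1/4}L^2/2$ is therefore a candidate for $G_j$. Only $j$ can be near such a point, so (i) and (ii) hold there. Hence $F$ has no minimizer on $\mathcal A_j$, unless \eqref{eq:u1} or \eqref{eq:u2} fails for the full sample.

The events $\mathcal A_j$ are disjoint. Indeed, on $\mathcal A_i$ the net point closest to $U_i$ has $|\nabla G_i|\le Cp^{1/4}$. It is then a candidate for $G_j$ for every $j\ne i$, and $i$ is near it, which $\mathcal A_j$ forbids. The probability that $F$ has no minimizer is thus at least $cp\rho^d-p^{-d}\ge p^{1-d/4}$. \qed

\end{document}
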